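\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\mn}{\mathfrak n}
\newcommand{\mz}{\mathfrak z}
\newcommand{\mv}{\mathfrak v}
\newcommand{\ma}{\mathfrak a}
\newcommand{\mc}{\mathfrak c}
\newcommand{\mm}{\mathfrak m}
\newcommand{\mx}{\mathfrak x}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lm}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{remark}[teo]{Remark}

\begin{document}

\title[Killing $2$-forms on nilmanifolds of arbitrary step]{Killing $2$-forms on nilmanifolds of arbitrary step and on torus bundles}
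\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify left-invariant Killing $2$-forms on nilpotent Lie groups of arbitrary step in two cases: for every left-invariant metric if the commutator is abelian, and for every metric admitting an orthogonal positive grading. This covers all $3$-step nilmanifolds, all nilsolitons and all Carnot groups with orthogonal layers. In both cases a de Rham irreducible non-abelian group with a non-zero Killing $2$-form is complex and $2$-step nilpotent. We also show that, on flat torus bundles over K\"ahler manifolds, the Killing equation for a natural class of $2$-forms is equivalent to Griffiths transversality together with the existence of a flat polarization. Every non-constant polarized integral variation of Hodge structure of weight two, and every non-constant holomorphic map to a Grassmannian, thus yields a non-parallel Killing $2$-form with constant eigenvalues.
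\end{abstract}

\maketitle

\section{Introduction}

A differential form on a Riemannian manifold is called Killing if its covariant derivative is a multiple of its exterior derivative \cite{Se}. In degree $2$, this says that the corresponding skew-symmetric endomorphism sends the velocity of each geodesic to a parallel vector field. Non-parallel solutions are hard to find. The best known ones with constant eigenvalues are the fundamental forms of nearly K\"ahler manifolds.

Barberis, Dotti and Santill\'an \cite{BDS} began the search for left-invariant solutions on Lie groups. The $2$-step nilpotent case was settled by Andrada and Dotti \cite{AD2} and by del Barco and Moroianu \cite{dBM1}: an irreducible group carries a non-zero Killing $2$-form exactly when it is a complex Lie group with a Hermitian metric. As pointed out in \cite{AD2}, all known nilpotent examples are $2$-step. Later work has treated higher degrees on $2$-step groups \cite{dBM2} and almost abelian groups \cite{AD1,HO2}; see \cite{HO1} for a survey. The natural question is whether a Killing $2$-form forces an irreducible nilpotent group to be $2$-step. The answer is not evident: for conformal Killing $2$-forms it is negative already in dimension $5$, cf. \cite{HO1}.

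Our first main result (Theorem \ref{main}) answers this question positively, with no bound on the step or the dimension, in two situations. In the first, the commutator of the Lie algebra is abelian and the metric is arbitrary. This includes every left-invariant metric on every $3$-step nilpotent Lie group. In the second, the Lie algebra has a positive grading with mutually orthogonal summands. This includes all nilsolitons. In both cases we determine all left-invariant Killing $2$-forms.

In step $2$ the Killing equation directly implies that the form preserves the center. In higher step the Jacobi identity has to be used. We first analyze the equation along an invariant subspace of closed $1$-forms, where it takes the shape of the equation for a Higgs field. We then produce such subspaces, by a different positivity argument in each of the two situations.

Over a curved base the same Higgs-type equation has many solutions, and this is our second main result (Theorem \ref{hodge}). It identifies the Killing $2$-forms of a natural type on flat torus bundles over K\"ahler manifolds with Hodge-theoretic data. For instance, the torus bundle of any non-constant polarized integral variation of Hodge structure of weight two carries a non-parallel Killing $2$-form with constant eigenvalues. So does the product of any projective manifold of positive dimension with a suitable torus. The K\"ahler metric of the base is arbitrary in these constructions. To our knowledge these examples are new. Among them is a closed aspherical $5$-manifold.

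The classification obtained here is not complete for all nilmanifolds. We do not settle the case of a non-graded metric on a Lie algebra with non-abelian commutator (see Remark \ref{open}), and we do not treat forms of degree at least $3$.

\section{Preliminaries: Riemannian geometry of nilpotent Lie groups}

Let $(N,g)$ be a simply connected nilpotent Lie group with a left-invariant Riemannian metric, and let $(\mn,\la\cdot,\cdot\ra)$ be its metric Lie algebra. We write $\mz$ for the center, $\mn'=[\mn,\mn]$ for the commutator, and
$$\mv:=(\mn')^\perp .$$
Since $\mn$ is nilpotent, $\mv$ generates $\mn$. To each $y\in\mn$ we attach the endomorphisms
$$\Sigma(y):=\ad_y+\ad_y^*,\qquad \Omega(y):=\ad_y-\ad_y^*,\qquad j(y)v:=\ad_v^*y .$$
Thus $\la j(y)v,w\ra=\la y,[v,w]\ra$. The endomorphism $j(y)$ is skew-symmetric and vanishes on $\mz$. It is zero exactly when $y\in\mv$, that is, when the $1$-form dual to $y$ is closed. For left-invariant vector fields, Koszul's formula gives
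\begin{equation}\label{koszul}
\nabla_yv=\tfrac12\big(\Omega(y)-j(y)\big)v,\qquad \nabla_vy=-\tfrac12\big(\Sigma(y)+j(y)\big)v .
\end{equation}
The anticommutator of two endomorphisms is denoted by $\{\cdot,\cdot\}$.

\begin{defi}
The Lie algebra $\mn$ is {\em metabelian} if $\mn'$ is abelian. The metric Lie algebra $\mn$ is {\em graded} if it is an orthogonal direct sum $\mn=\bigoplus_{r>0}\mn_r$, indexed by positive real numbers, with $[\mn_r,\mn_s]\subset\mn_{r+s}$.
\end{defi}

\begin{remark}\label{classes}
A nilpotent Lie algebra of step at most $3$ is metabelian, because $[\mn',\mn']$ lies in the fourth term of the lower central series. There are metabelian Lie algebras of every step.

A metric Lie algebra is graded if and only if it has a symmetric derivation with positive eigenvalues. Carnot algebras with mutually orthogonal layers are graded. So are nilsolitons: their Ricci endomorphism is $c\,{\rm Id}+\delta$, where $\delta$ is a symmetric derivation with positive eigenvalues \cite{He,La}.
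\end{remark}

By \cite[Section 2]{dBM2}, the de Rham decomposition of $(N,g)$ corresponds to the decomposition of $\mn$ as an orthogonal direct sum of an abelian ideal and of non-abelian irreducible ideals. Here an ideal is irreducible if it is not an orthogonal direct sum of two non-zero ideals.

\section{Killing $2$-forms on Lie groups}

Throughout, $2$-forms are identified with skew-symmetric endomorphisms.

\begin{defi}
A $2$-form $F$ on a Riemannian manifold is {\em Killing} if $(\nabla_XF)X=0$ for all tangent vectors $X$.
\end{defi}

A Killing $2$-form on $\mn$ means a left-invariant one on $(N,g)$.

\begin{pro}\label{equations}
A skew-symmetric endomorphism $F$ of $\mn$ is Killing if and only if, for every $y\in\mn$,
\begin{align}
2\Sigma(Fy)&=[F,\Sigma(y)]+\{F,j(y)\},\label{S}\\
2j(Fy)&=\{F,\Sigma(y)\}+2[\Omega(y),F]+3[F,j(y)].\label{J}
\end{align}
\end{pro}

\begin{proof}
The polarized Killing equation is $\nabla_v(Fy)-F\nabla_vy+[\nabla_y,F]v=0$. By \eqref{koszul} it reads
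$$\Sigma(Fy)+j(Fy)=F\Sigma(y)+[\Omega(y),F]+2Fj(y)-j(y)F .$$
Its symmetric and skew-symmetric parts are \eqref{S} and \eqref{J}.
\end{proof}

\begin{remark}\label{sub}
If $F$ is Killing and preserves a subalgebra $\mc$, then $F|_\mc$ is Killing on $\mc$, as observed in \cite{AD2}. Indeed, the Levi-Civita connection of $\mc$ is obtained from that of $\mn$ by orthogonal projection, and this projection commutes with $F$.
\end{remark}

A {\em bi-invariant orthogonal complex structure} is a skew-symmetric endomorphism $J$ with $J^2=-1$ and $J[x,y]=[Jx,y]$ for all $x,y$.

\begin{defi}\label{standard}
A $2$-form $F$ on $\mn$ is {\em standard} if $\mn$ is an orthogonal direct sum of ideals $\mm_\lambda$, $\lambda\ge0$, with the following properties:
\begin{enumerate}
\item $F$ vanishes on $\mm_0$;
\item for $\lambda>0$, the ideal $\mm_\lambda$ is abelian or $2$-step nilpotent and has a bi-invariant orthogonal complex structure $J$ such that $F=\lambda J$ on $\mm_\lambda\cap\mv$ and $F=3\lambda J$ on $[\mm_\lambda,\mm_\lambda]$.
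\end{enumerate}
\end{defi}

Standard $2$-forms are Killing, and they are parallel only if the ideals $\mm_\lambda$ with $\lambda>0$ are abelian \cite{BDS,AD2,dBM1}. We shall also use \cite[Theorem 4.11]{dBM1}. It states that if $\mn$ is $2$-step nilpotent, then its space of Killing $2$-forms has dimension $\frac12d(d-1)+r$. Here $d$ is the dimension of the Euclidean de Rham factor and $r$ is the number of irreducible factors having a bi-invariant orthogonal complex structure.

\section{Invariant Killing $2$-forms on nilpotent Lie groups}

In this section $F$ is a Killing $2$-form on a nilpotent metric Lie algebra $\mn$. We show that $F$ is standard as soon as it preserves $\mn'$, and then that it does preserve $\mn'$ in the metabelian and graded cases. For $\lambda\ge0$ put $E_\lambda:=\ker(F^2+\lambda^2)$.

The first result holds for every metric. The telescoping trace argument in its proof is modeled on the degree computations for systems of Hodge bundles \cite{Gr,Si}.

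\begin{pro}\label{closed}
Let $\mx\subset\mv$ be an $F$-invariant subspace. Then
\begin{equation}\label{three}
F[x,y]=3[Fx,y]=3[x,Fy]\qquad\mbox{for all }x\in\mx,\ y\in\mn .
\end{equation}
In particular, $F$ preserves $[\mx,\mn]$.
\end{pro}

\begin{proof}
We may assume that $x\in\mx\cap E_\lambda$. Note that $j(x)=j(Fx)=0$.

Suppose first that $\lambda=0$. By \eqref{S}, $\Sigma(x)$ commutes with $F$, and then \eqref{J} gives $F\Sigma(x)=[F,\Omega(x)]$. The left-hand side is in the kernel of the skew-symmetric operator $[F,\cdot]$ and the right-hand side is in its image, so both vanish. Hence $\ad_x$ commutes with $F$, and its restriction to ${\rm Im}\,F$ is skew-symmetric. This restriction is also nilpotent, so it is zero. Thus $F\ad_x=\ad_xF=0$, which is \eqref{three}.

Suppose now that $\lambda>0$. Put $x':=Fx/\lambda$ and $\xi:=x-ix'\in\mn\otimes\C$, so that $F\xi=i\lambda\xi$. We extend $\ad$, $\Sigma$ and $\Omega$ complex-linearly and denote Hermitian adjoints by $\dagger$. For $\mu\in\R$ let $V_\mu:=\ker(F-i\mu)\subset\mn\otimes\C$. Equations \eqref{S} and \eqref{J} become
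$$[F,\Sigma(\xi)]=2i\lambda\,\Sigma(\xi),\qquad 2[F,\Omega(\xi)]=\{F,\Sigma(\xi)\}.$$
The first one says that $\Sigma(\xi)$ maps $V_\mu$ to $V_{\mu+2\lambda}$. Write $\Sigma(\xi)=4\lambda\sum_\mu S_\mu$, where $S_\mu:V_\mu\to V_{\mu+2\lambda}$ is extended by zero on the other eigenspaces. The second equation then gives
$$\Omega(\xi)=2K+2\sum_\mu(\mu+\lambda)S_\mu$$
for some $K$ commuting with $F$. Since $\Sigma(\bar\xi)=\Sigma(\xi)^\dagger$ and $\Omega(\bar\xi)=-\Omega(\xi)^\dagger$, we obtain
\begin{equation}\label{higgs}
\ad_\xi=K+\sum_\mu(3\lambda+\mu)S_\mu,\qquad \ad_{\bar\xi}=-K^\dagger+\sum_\mu(\lambda-\mu)S_\mu^\dagger .
\end{equation}

As $x$ and $Fx$ belong to $\mv$, we have $\nabla_xx=0$ and $\nabla_x(Fx)=\frac12[x,Fx]$. The Killing equation therefore gives $[x,x']=0$. By the Jacobi identity, $\ad_\xi$ and $\ad_{\bar\xi}$ commute. Set
$$I(\mu):=(3\lambda+\mu)(\lambda-\mu)\tr(S_\mu^\dagger S_\mu).$$
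By \eqref{higgs}, the block of $[\ad_\xi,\ad_{\bar\xi}]$ from $V_\mu$ to itself has trace $I(\mu-2\lambda)-I(\mu)$. Hence $I$ is $2\lambda$-periodic. It has finite support, so $I=0$. Consequently $S_\mu=0$ unless $\mu=\lambda$ or $\mu=-3\lambda$.

Since $\ad_x$ and $\ad_{x'}$ are nilpotent,
$$0=\tr(\ad_\xi\ad_{\bar\xi})=-\tr(KK^\dagger)+\sum_\mu I(\mu)=-\tr(KK^\dagger).$$
Thus $K=0$ and $\ad_\xi=4\lambda S_\lambda$. This operator maps $V_\lambda$ to $V_{3\lambda}$ and vanishes on the other eigenspaces, so $F\ad_\xi=3\ad_{F\xi}=3\ad_\xi F$. Taking real parts gives \eqref{three}.
\end{proof}

\begin{pro}\label{criterion}
A Killing $2$-form on a nilpotent metric Lie algebra is standard if and only if it preserves $\mn'$.
\end{pro}

\begin{proof}
Standard forms clearly preserve $\mn'$. Conversely, assume that $F$ preserves $\mn'$, and hence $\mv$. Then $\mv$ is the direct sum of the spaces $\mv_\lambda:=\mv\cap E_\lambda$. For $x\in\mv_\lambda$ and $y\in\mn$, applying \eqref{three} twice gives
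$$[x,F^2y]=-\lambda^2[x,y],\qquad F^2[x,y]=-9\lambda^2[x,y].$$
Therefore
\begin{equation}\label{eig}
[\mv_\lambda,E_\mu]=0\quad\mbox{for }\mu\ne\lambda,\qquad [\mv_\lambda,E_\lambda]\subset E_{3\lambda}.
\end{equation}

Let $\mm_\lambda$ be the subalgebra generated by $\mv_\lambda$. By \eqref{eig} these subalgebras commute with each other. Since $\mv$ generates $\mn$, they are ideals and they span $\mn$. Again by \eqref{eig}, we have $\mm_0\subset E_0$, and for $\lambda>0$ the space $[\mv_\lambda,\mv_\lambda]\subset E_{3\lambda}$ commutes with $\mv_\lambda$. So for $\lambda>0$ the ideal $\mm_\lambda=\mv_\lambda\oplus[\mv_\lambda,\mv_\lambda]$ is at most $2$-step nilpotent.

For every $\lambda\geq0$ we have $\mm_\lambda\subset(\mv\cap E_\lambda)\oplus(\mn'\cap E_{3\lambda})$, so the ideals $\mm_\lambda$ are mutually orthogonal. Finally, for $\lambda>0$, define $J:=F/\lambda$ on $\mv_\lambda$ and $J:=F/(3\lambda)$ on $[\mv_\lambda,\mv_\lambda]$. By \eqref{three}, this is a bi-invariant orthogonal complex structure on $\mm_\lambda$.
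\end{proof}

We turn to metabelian Lie algebras. The proof uses a symmetric cubic form on an abelian ideal, which plays the role of the cubic form of special K\"ahler geometry \cite{Fr}.

\begin{pro}\label{metabelian}
If $\mn$ is metabelian, then $F$ preserves $\mn'$.
\end{pro}

\begin{proof}
Let $\ma$ be a maximal abelian subalgebra containing $\mn'$. It is an ideal, and it is its own centralizer. The endomorphisms $\rho(y):=\ad_y|_\ma$, $y\in\mn$, are nilpotent. They commute with each other because $\mn'\subset\ma$. Hence there is an orthonormal basis $f_1,\ldots,f_m$ of $\ma$ such that $\la\rho(y)f_k,f_l\ra=0$ for all $y$ whenever $l\le k$. Define
$$t_{ikl}:=\la[Ff_i,f_k],f_l\ra,\qquad c_{ikl}:=t_{ikl}+t_{ilk}=\la\Sigma(Ff_i)f_k,f_l\ra .$$
Since $\ma$ is abelian, we have
$$\la[F,\Sigma(f_i)]f_k,f_l\ra=t_{lik}+t_{kil},\qquad \la\{F,j(f_i)\}f_k,f_l\ra=t_{lki}+t_{kli}.$$
So \eqref{S} gives $2c_{ikl}=c_{kli}+c_{lik}$. Subtracting from this the relation obtained by a cyclic permutation of the indices, we find $c_{ikl}=c_{kli}$. As $c$ is also symmetric in its last two indices, it is totally symmetric.

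By the choice of the basis, $t_{ikl}=c_{ikl}$ if $k<l$, and $t_{ikl}=0$ otherwise. In particular $c_{ikk}=0$, so $c$ and $t$ vanish whenever two indices coincide. For $i<l$ we now compute
$$0=\la[\rho(Ff_i),\rho(Ff_l)]f_i,f_l\ra=\sum_k\big(t_{lik}t_{ikl}-t_{iik}t_{lkl}\big)=\sum_{k:\ i<k<l}c_{ikl}^2 .$$
Hence $c=0$ and $t=0$. This means that $F\ma$ centralizes $\ma$, so $F\ma\subset\ma$.

It follows that $\mx:=\ma^\perp$ is an $F$-invariant subspace of $\mv$. Since $\ma$ is abelian, $\mn'=[\mx,\mn]$, and Proposition \ref{closed} applies.
\end{proof}

In the graded case we find an invariant subspace of $\mv$ by looking at the top of the grading.

\begin{lm}\label{top}
If $\mn$ is graded and non-abelian, then $F$ preserves a non-zero subspace $\mx\subset\mv$ which is contained in a single summand $\mn_a$.
\end{lm}

\begin{proof}
Let $b$ be the largest degree such that $\mn_b\not\subset\mz$, and let $a$ be the largest degree such that $[\mn_a,\mn_b]\ne0$. Then $[\mn,\mn_b]\subset\mz$, so $[\mn',\mn_b]=0$ by the Jacobi identity. Since the grading is orthogonal,
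\begin{equation}\label{degree}
j(y)\mn_s\subset\mn_{r-s}\qquad\mbox{for }y\in\mn_r,
\end{equation}
where $\mn_t=0$ if $t$ is not a degree. Define
$$\mx:={\rm span}\{j(z)p\ |\ z\in\mn_{a+b},\ p\in\mn_b\}.$$
This is a non-zero subspace of $\mn_a$, and it lies in $\mv$ because $[\mn',\mn_b]=0$.

Fix $z\in\mn_{a+b}$, which is central, and put
$$j:=j(z),\qquad u:=Fz,\qquad A:=\ad_u,\qquad L:=\tfrac13j(u).$$
Equations \eqref{S} and \eqref{J} for $y=z$ are equivalent to
\begin{equation}\label{central}
Fj=A+A^*+L,\qquad jF=A+A^*-L .
\end{equation}
The endomorphisms $j$, $A$ and $L$ vanish on $\mz$, so $A^*$ does too, by the first equation. In other words, $[u,\mn]\perp\mz$. This has two consequences. First, $A\mn_b=0$, because $[u,\mn_b]\subset\mz$. Second, $\la z,A[v,w]\ra=0$ for all $v,w\in\mn$. Since $A$ is a derivation, this says that
\begin{equation}\label{jacobi}
jA+A^*j=0 .
\end{equation}

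By \eqref{degree}, $j$ maps $\mn_b$ to $\mn_a$ and $\mn_a$ to $\mn_b$. So the symmetric endomorphism $j^2$ preserves $\mn_b$ and $\mx$. It is therefore enough to prove that $Fx\in\mx$ when $x=jp$, with $p\in\mn_b$ and $j^2p=-\kappa p$ for some $\kappa>0$.

Put $v:=A^*p$ and $w:=Lp$. Since $Ap=0$, \eqref{central} gives
\begin{equation}\label{vw}
Fx=v+w,\qquad jFp=v-w .
\end{equation}
We have $A^*x=0$ because $x\in\mv$, and $jx=-\kappa p$. Adding the two equations \eqref{central} and applying the sum to $x$, we get $2Ax=-\kappa Fp+jFx$. We apply $j$ to this equality. By \eqref{jacobi} the left-hand side becomes $-2A^*jx=2\kappa v$. By \eqref{vw} the right-hand side becomes $-\kappa(v-w)+j^2(v+w)$. Thus
\begin{equation}\label{key}
(3\kappa-j^2)v=(\kappa+j^2)w .
\end{equation}

Equation \eqref{key} shows that $3v-w$ is orthogonal to $\ker j$. By \eqref{vw}, so is $v-w$. Hence $w\perp\ker j$.

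Now decompose $u=\sum_ru_r$ according to the grading. Then $3w=\sum_rj(u_r)p$, and the term $j(u_r)p$ has degree $r-b$. For $r>a+b$ this term vanishes, by the choice of $a$. For $r<a+b$, its image under $j$ has degree greater than $b$ and is therefore central. Since ${\rm Im}\,j\perp\mz$, such a term lies in $\ker j$. It is then orthogonal to $w$, and it is orthogonal to the terms of the other degrees, so it vanishes. We conclude that $3w=j(u_{a+b})p\in\mx$.

The endomorphism $3\kappa-j^2$ is positive definite and preserves $\mx$. So \eqref{key} gives $v\in\mx$, and finally $Fx=v+w\in\mx$.
\end{proof}

\begin{pro}\label{graded}
If $\mn$ is graded, then $F$ preserves $\mn'$.
\end{pro}

\begin{proof}
We use induction on $\dim\mn$, the abelian case being trivial. Take $\mx$ as in Lemma \ref{top} and let $\mc:=\mx^\perp$. This space contains $\mn'$, so it is an ideal. It is graded because $\mx\subset\mn_a$, and it is $F$-invariant. By Remark \ref{sub} and the induction hypothesis, $F$ preserves $[\mc,\mc]$. By Proposition \ref{closed}, it preserves $[\mx,\mn]$. These two spaces span $\mn'$.
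\end{proof}

We can now prove the classification.

\begin{teo}\label{main}
Let $(N,g)$ be a simply connected nilpotent Lie group of any step, with a left-invariant Riemannian metric. Assume that its Lie algebra is metabelian, or that its metric Lie algebra is graded. Then the left-invariant Killing $2$-forms on $(N,g)$ are exactly the standard ones. They form a space of dimension
$$\frac{d(d-1)}2+r,$$
where $d$ is the dimension of the Euclidean de Rham factor, and $r$ is the number of irreducible de Rham factors which are $2$-step nilpotent and have a bi-invariant orthogonal complex structure.
\end{teo}

\begin{proof}
The first assertion follows from Propositions \ref{criterion}, \ref{metabelian} and \ref{graded}.

For the second, write $\mn=\mm\oplus\mm^\perp$, where $\mm^\perp$ is the sum of the irreducible de Rham factors of step at least $3$. Let $F$ be a standard form. Each of its ideals $\mm_\lambda$ with $\lambda>0$ defines a Riemannian factor of $N$. By the uniqueness of the de Rham decomposition, $\mm_\lambda$ is the sum of a subspace of the Euclidean factor and of some irreducible factors. The latter are $2$-step nilpotent, so $\mm_\lambda\subset\mm$. Hence the Killing $2$-forms on $\mn$ are the Killing $2$-forms on $\mm$, extended by zero. As $\mm$ is abelian or $2$-step nilpotent, the formula follows from \cite[Theorem 4.11]{dBM1}.
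\end{proof}

\begin{cor}
A de Rham irreducible nilpotent Lie group of step at least $3$ carries no non-zero left-invariant Killing $2$-form in each of the following cases:
\begin{enumerate}
\item the step is $3$ and the left-invariant metric is arbitrary;
\item the metric is a nilsoliton;
\item the group is a Carnot group and its layers are mutually orthogonal.
\end{enumerate}
\end{cor}

\begin{proof}
Combine Theorem \ref{main} and Remark \ref{classes}.
\end{proof}

In the metabelian case we can also say which groups admit a suitable metric.

\begin{cor}
A simply connected metabelian nilpotent Lie group has a left-invariant metric with a non-parallel left-invariant Killing $2$-form if and only if it has a direct factor which is a non-abelian complex $2$-step nilpotent Lie group.
\end{cor}

\begin{proof}
If a standard form is not parallel, one of the ideals $\mm_\lambda$ with $\lambda>0$ is non-abelian. Conversely, take the product of a Hermitian metric on such a factor with any left-invariant metric on a complementary factor, and use Definition \ref{standard}.
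\end{proof}

\begin{remark}\label{open}
Propositions \ref{closed} and \ref{criterion} and the induction in Proposition \ref{graded} make sense for arbitrary metrics. Thus, if some nilpotent metric Lie algebra carries a non-standard Killing $2$-form $F$, then in an example of minimal dimension $F$ preserves no non-zero subspace of $\mv$. We do not know whether this can happen.
\end{remark}

\section{Killing $2$-forms on torus bundles}

In Proposition \ref{closed} the Higgs-type field was constant along a flat plane, and this forced most of its components to vanish. We now let it vary over an arbitrary K\"ahler manifold.

Let $(B,g_B,J)$ be a K\"ahler manifold and let $(V,D)$ be a flat real vector bundle over $B$. Let $h$ be a metric on $V$, not assumed parallel, and let $E$ be an $h$-skew-symmetric endomorphism field. We denote by $M$ the total space of $V$, or its quotient by a parallel lattice. The connection $D$ splits $TM$ as the pull-back of $TB\oplus V$, and we define
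$$g:=g_B\oplus h,\qquad F:=J\oplus E .$$
Define $h$-symmetric endomorphisms $\Phi_X$ of $V$ by $D_Xh=2h(\Phi_X\cdot,\cdot)$, and put $P_X:=D_XE$.

\begin{pro}\label{bundle}
The $2$-form $F$ is Killing on $(M,g)$ if and only if, for all $X\in TB$,
\begin{equation}\label{system}
[E,\Phi_X]=2\Phi_{JX},\qquad P_X=\tfrac12(3E\Phi_X-\Phi_XE).
\end{equation}
In this case $(\nabla_XF)|_V=\frac12\{E,\Phi_X\}$.
\end{pro}

\begin{proof}
Let $X,Y$ be horizontal lifts of vector fields on $B$, and let $u,v$ be local parallel sections of $V$, viewed as vertical vector fields. Koszul's formula gives
$$\nabla_XY=\nabla^B_XY,\qquad\nabla_Xu=\nabla_uX=\Phi_Xu,$$
and shows that $\nabla_uv$ is horizontal. Hence $(\nabla_XF)Y=0$, the vector $(\nabla_uF)v$ is horizontal, and
$$(\nabla_XF)u=(P_X+[\Phi_X,E])u,\qquad(\nabla_uF)X=(\Phi_{JX}-E\Phi_X)u .$$
So the mixed part $(\nabla_XF)u+(\nabla_uF)X=0$ of the Killing equation reads
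\begin{equation}\label{mixed}
P_X+[\Phi_X,E]=E\Phi_X-\Phi_{JX}.
\end{equation}
It implies the vertical part, because it gives
$$g((\nabla_uF)u,X)=-g((\nabla_uF)X,u)=g((\nabla_XF)u,u)=0.$$
The left-hand side of \eqref{mixed} is $(\nabla_XF)|_V$, which is skew-symmetric. The symmetric part of \eqref{mixed} is therefore the first equation of \eqref{system}. Its skew-symmetric part is $P_X+[\Phi_X,E]=\frac12\{E,\Phi_X\}$, which is the second.
\end{proof}

The solutions with $E^2=-1$ are the familiar semi-flat K\"ahler structures, cf. \cite{Fr}. Away from the eigenvalues $\pm i$, the system \eqref{system} can be integrated.

\begin{teo}\label{hodge}
Assume that $1+E^2$ is everywhere invertible, and consider the non-degenerate symmetric bilinear form
$$Q:=h\big((1+E^2)^{-1}\cdot,\cdot\big).$$
Then $F=J\oplus E$ is a Killing $2$-form on $(M,g)$ if and only if
\begin{equation}\label{griffiths}
DQ=0\qquad\mbox{and}\qquad[E,D_XE]=2D_{JX}E\quad\mbox{for all }X\in TB .
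\end{equation}
In this case the eigenvalues of $F$ are locally constant, and $F$ is parallel if and only if $DE=0$.
\end{teo}

\begin{proof}
Differentiating $h=Q((1+E^2)\cdot,\cdot)$, we see that $DQ=0$ is equivalent to
\begin{equation}\label{DQ}
2(1+E^2)\Phi_X=\{E,P_X\}.
\end{equation}
Let $\mathcal W$ be the space of endomorphisms $\Psi$ such that $[E,[E,\Psi]]=-4\Psi$, that is,
$$2E\Psi E=E^2\Psi+\Psi E^2+4\Psi.$$
It is stable under left and right multiplication by $E$. For $\Psi\in\mathcal W$ we have
\begin{equation}\label{alg}
\big\{E,\tfrac12(3E\Psi-\Psi E)\big\}=\tfrac12\big(3E^2\Psi+2E\Psi E-\Psi E^2\big)=2(1+E^2)\Psi .
\end{equation}
Moreover, $\{E,\cdot\}$ is injective on $\mathcal W$. Indeed, if $\Psi\in\mathcal W$ anticommutes with $E$, then $-4\Psi=[E,[E,\Psi]]=4E^2\Psi$, so $\Psi=0$.

Assume that \eqref{system} holds. Applying its first equation twice gives $\Phi_X\in\mathcal W$. Then \eqref{alg} and the second equation give \eqref{DQ}. Since $[E,\cdot]$ commutes with left and right multiplication by $E$, we also get $[E,P_X]=2P_{JX}$. This proves \eqref{griffiths}.

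Conversely, assume \eqref{griffiths}. Then $P_X\in\mathcal W$ and \eqref{DQ} holds. Applying $[E,\cdot]$ to \eqref{DQ} gives $[E,\Phi_X]=2\Phi_{JX}$, so $\Phi_X\in\mathcal W$. By \eqref{DQ} and \eqref{alg}, the element $P_X-\frac12(3E\Phi_X-\Phi_XE)$ of $\mathcal W$ anticommutes with $E$. It therefore vanishes, and \eqref{system} holds.

Finally, $P_X$ is a commutator with $E$, so $\tr(E^kP_X)=0$ for all $k\ge0$. Thus the eigenvalues are locally constant. The tensor $\nabla F$ is totally skew-symmetric, and its only possibly non-zero components have one horizontal and two vertical arguments. By Proposition \ref{bundle}, $F$ is then parallel if and only if $\{E,\Phi_X\}=0$ for all $X$, that is, $\Phi=0$. By \eqref{system} and \eqref{DQ}, this is equivalent to $P=0$.
\end{proof}

Let $V_\mu\subset V\otimes\C$ be the $i\mu$-eigenbundle of $E$. The second condition in \eqref{griffiths} says that the eigenvalues are locally constant and that
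$$D\,\Gamma(V_\mu)\subset\Omega^{1,0}(V_{\mu+2})\oplus\Omega^1(V_\mu)\oplus\Omega^{0,1}(V_{\mu-2}).$$
This is Griffiths transversality \cite{Gr}. To construct examples, it suffices to find a parallel symmetric form $Q$ and a $Q$-skew-symmetric $E$ with this property, such that $h:=Q((1+E^2)\cdot,\cdot)$ is positive definite. None of these conditions involves the metric $g_B$.

\begin{cor}\label{weight2}
Let $V$ be a non-constant polarized integral variation of Hodge structure of weight two over a K\"ahler manifold $B$. Then the torus bundle $V_\R/V_{\mathbb Z}$ carries a metric with a non-parallel Killing $2$-form whose eigenvalues belong to $\{0,\pm i,\pm2i\}$.
\end{cor}

\begin{proof}
Choose the sign of the polarization $Q$ so that it is positive definite on the real points of $H^{1,1}$ and negative definite on those of $H^{2,0}\oplus H^{0,2}$. Let $E$ act by $i(q-p)$ on $H^{p,q}$. It is real and $Q$-skew-symmetric, and it satisfies \eqref{griffiths} by transversality. The form $h$ equals $Q$ on the first space and $-3Q$ on the second, so it is positive definite. Since the period map is non-constant, $DE\neq0$.
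\end{proof}

\begin{cor}\label{grass}
Let $B$ be a K\"ahler manifold with a non-constant holomorphic map to a Grassmannian of subspaces of $\C^n$. Then for every $\mu>1$, the manifold $B\times T^{2n}$ carries a metric with a non-parallel Killing $2$-form with eigenvalues $\pm i$, $\pm i\mu$ and $\pm i(\mu+2)$.
\end{cor}

\begin{proof}
Take $V=B\times\C^n$, with the trivial connection and any lattice, and let $-Q$ be the Euclidean inner product. Let $\Pi$ be the orthogonal projection onto the pull-back of the tautological subbundle, and set $E:=i\mu\Pi+i(\mu+2)(1-\Pi)$. Then $h$ is positive definite because $\mu>1$. Since the subbundle is holomorphic, $[\Pi,D_X\Pi]=iD_{JX}\Pi$. As $DE=-2iD\Pi$, this is the second condition in \eqref{griffiths}.
\end{proof}

For example, every non-constant rational function yields such structures on $S^2\times T^4$, for every metric on $S^2$.

\begin{ex}
Let $Q$ be an integral ternary quadratic form with one positive and two negative directions, which does not represent zero over $\mathbb Q$. The oriented negative planes in $\R^3$ define Hodge structures with $h^{2,0}=h^{1,1}=1$. They form a variation over the hyperbolic plane $\mathbb H^2$. A torsion-free subgroup of finite index in ${\rm SO}_0(Q)\cap{\rm SL}(3,\mathbb Z)$ acts cocompactly on $\mathbb H^2$. So Corollary \ref{weight2} gives a non-parallel Killing $2$-form with eigenvalues $0,\pm i,\pm2i$ on a closed aspherical $5$-manifold. This cannot occur in dimension $4$, where Killing $2$-forms of constant norm are parallel \cite{ABM}.

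If the base has the hyperbolic metric, then $g$ and $F$ are invariant under ${\rm SO}_0(Q)\ltimes\R^3$ on the universal cover $\mathbb H^2\times\R^3$. The semidirect product of a connected Borel subgroup with $\R^3$ acts simply transitively. We thus obtain a solvable Lie group, with $3$-step nilradical, carrying a left-invariant Killing $2$-form which is not standard. Indeed, the non-zero eigenvalues of a non-parallel standard form include two in the ratio $1:3$.
\end{ex}

\begin{remark}
The standard forms also have curved analogues, on torus bundles of the type considered in \cite{GP}. Let $M\to B$ be a principal $\C/\Lambda$-bundle with a connection whose curvature $\omega$ is a non-zero holomorphic $2$-form. Let $g$ be the connection metric, and put $F:=J\oplus3i$. Write $\omega(X,Y)$ for the vertical part of $[X,Y]$, and define $j(z)$ for $z\in\C$ by $g(j(z)X,Y)=g(z,\omega(X,Y))$. Then
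$$\nabla_XY=\nabla^B_XY+\tfrac12\omega(X,Y),\qquad \nabla_Xz=\nabla_zX=-\tfrac12j(z)X,\qquad\nabla_zz'=0.$$
Since $\omega$ has type $(2,0)$, we have $\omega(X,JX)=0$ and $j(iz)=Jj(z)=-j(z)J$. Hence
$$(\nabla_XF)X=0,\qquad(\nabla_zF)z=0,\qquad(\nabla_zF)X=Jj(z)X=-(\nabla_XF)z,$$
so $F$ is Killing and not parallel. If $B$ is a flat torus, $M$ is a complex $2$-step nilmanifold as in \cite{AD2,dBM1}. If $B$ is a K3 surface of Picard rank $20$ and $\Lambda$ is the period lattice of $\omega$, then $M$ is a closed simply connected $6$-manifold.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABM} A.~Andrada, M.L.~Barberis and A.~Moroianu.
Conformal Killing $2$-forms on four-dimensional manifolds.
{\em Ann. Global Anal. Geom.}, 50:381--394, 2016.

\bibitem{AD1} A.~Andrada and I.~Dotti.
Conformal Killing-Yano $2$-forms.
{\em Differential Geom. Appl.}, 58:103--119, 2018.

\bibitem{AD2} A.~Andrada and I.~Dotti.
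Killing-Yano $2$-forms on $2$-step nilpotent Lie groups.
arXiv:1907.03662.

\bibitem{BDS} M.L.~Barberis, I.~Dotti and O.~Santill\'an.
The Killing-Yano equation on Lie groups.
{\em Classical Quantum Gravity}, 29(6), 2012.

\bibitem{dBM1} V.~del Barco and A.~Moroianu.
Killing forms on $2$-step nilmanifolds.
arXiv:1907.04562.

\bibitem{dBM2} V.~del Barco and A.~Moroianu.
Higher degree Killing forms on $2$-step nilmanifolds.
arXiv:2002.01208.

\bibitem{Fr} D.~Freed.
Special K\"ahler manifolds.
{\em Comm. Math. Phys.}, 203:31--52, 1999.

\bibitem{GP} E.~Goldstein and S.~Prokushkin.
Geometric model for complex non-K\"ahler manifolds with ${\rm SU}(3)$ structure.
{\em Comm. Math. Phys.}, 251:65--78, 2004.

\bibitem{Gr} P.~Griffiths.
Periods of integrals on algebraic manifolds, III.
{\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 38:125--180, 1970.

\bibitem{He} J.~Heber.
Noncompact homogeneous Einstein spaces.
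{\em Invent. Math.}, 133:279--352, 1998.

\bibitem{HO1} A.~Herrera and M.~Origlia.
A survey on invariant conformal Killing forms on Lie groups.
arXiv:2312.16601.

\bibitem{HO2} C.~Herrera and M.~Origlia.
Invariant conformal Killing forms on almost abelian Lie groups.
arXiv:2402.09229.

\bibitem{La} J.~Lauret.
Ricci soliton homogeneous nilmanifolds.
{\em Math. Ann.}, 319:715--733, 2001.

\bibitem{Se} U.~Semmelmann.
Conformal Killing forms on Riemannian manifolds.
{\em Math. Z.}, 245:503--527, 2003.

\bibitem{Si} C.~Simpson.
Constructing variations of Hodge structure using Yang-Mills theory and applications to uniformization.
{\em J. Amer. Math. Soc.}, 1:867--918, 1988.

\end{thebibliography}

\end{document}
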